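\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\re}{Re}

\title{Rigidity of submodules of the Drury--Arveson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that unitarily equivalent submodules of the Drury--Arveson space in at least two variables are equal. Guo, Hu and Xu had proved this under additional hypotheses. The proof rests on the representation of functions in a complete Pick space as quotients of multipliers, and it applies to all complete Pick spaces of holomorphic functions of several variables whose kernel blows up at the boundary. Similar submodules of the Drury--Arveson space are equal in two and three variables, but need not be in nine or more. We also answer a question of Arveson by showing that, in at least two variables, a nonzero submodule of finite rank has finite codimension.
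\end{abstract}

\maketitle

\section{Introduction}

By Beurling's theorem, every nonzero shift invariant subspace of the Hardy space $H^2$ has the form $\theta H^2$ for an inner function $\theta$. Multiplication by $\theta$ is an isometry that commutes with the shift, so the restrictions of the shift to these subspaces are all unitarily equivalent. Other spaces on the disc behave in the opposite way. Richter \cite{Richter88} showed that distinct invariant subspaces of the Bergman space are never unitarily equivalent. He obtained partial results for the Dirichlet space, which were completed by Guo and Zhao \cite{GZ10}. This phenomenon is called rigidity; for several variables see \cite{CG03,DPSY95,Putinar94}. The Hardy space of the ball is not rigid, since it contains non-constant inner functions \cite{Aleksandrov82}.

For $1\le d\le\infty$, let $\bB_d$ be the open unit ball of $\bC^d$, or of $\ell^2$ if $d=\infty$. The Drury--Arveson space $H^2_d$ is the Hilbert function space on $\bB_d$ with kernel
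\[
  \frac{1}{1-\langle z,w\rangle}.
\]
It plays the role of $H^2=H^2_1$ in the theory of commuting row contractions. A \emph{submodule} of a Hilbert function space $\cH$ is a closed subspace $M$ that is invariant under the multiplier algebra $\Mult(\cH)$. A \emph{module map} is a bounded operator $T\colon M\to\cH$ that commutes with all multipliers. Two submodules are \emph{unitarily equivalent}, or \emph{similar}, if there is a unitary, or an invertible, module map from one onto the other.

Guo, Hu and Xu \cite{GHX04} studied rigidity in $H^2_d$ for $d\geq2$. They proved that unitary equivalence implies equality for nested submodules and for submodules generated by polynomials. Whether this holds for arbitrary submodules is recorded as an open problem in the survey \cite{Shalit15}, and to our knowledge it has remained open. Our main result settles it.

\begin{thm}\label{thm:main}
Let $2\le d\le\infty$ and let $M$ be a submodule of $H^2_d$. Every isometric module map from $M$ into $H^2_d$ is a constant multiple of the inclusion. In particular, unitarily equivalent submodules of $H^2_d$ are equal.
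\end{thm}

The natural setting for the proof is more general. Let $X$ be a domain in $\bC^d$, where $2\le d<\infty$, or let $X=\bB_\infty$. We call a normalized complete Pick space $\cH$ of holomorphic functions on $X$ \emph{proper} if its kernel satisfies $k(x,x)\to\infty$ as $x$ tends to the boundary. This means that $x$ leaves every compact subset of $X$ in the first case, and that $\|x\|\to1$ in the second. Examples are $H^2_d$, the spaces with kernel $(1-\langle z,w\rangle)^{-s}$ for $0<s<1$, and the Dirichlet space of the ball, all for $d\geq2$. We write $k_x=k(\cdot,x)$; these functions are multipliers of $\cH$.

\begin{thm}\label{thm:domination}
Let $\cH$ be a proper complete Pick space on $X$ and let $f,g\in\cH$. If
\[
  \|gk_x\|\le\|fk_x\|\qquad(x\in X),
\]
then $|g|\le|f|$ on $X$.
\end{thm}

This is false in one variable, as $f=z$ and $g=1$ in $H^2$ show. We prove Theorem \ref{thm:domination} in Section \ref{sec:proof}. The main tool is the theorem of Aleman, Hartz, M\textsuperscript{c}Carthy and Richter \cite{AHMR17} that every $h$ in the unit ball of $\cH$ is a quotient $\varphi/(1-\psi)$ of multipliers. The denominator provides a pluriharmonic majorant for $\|hk_x\|^2/\|k_x\|^2$. Such a majorant can be restricted to any analytic set, however singular, and in several variables the zero set of a holomorphic function is an analytic set that reaches the boundary.

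Theorem \ref{thm:main} is a special case of the following consequence.

\begin{cor}\label{cor:maps}
Let $\cH$ be a proper complete Pick space on $X$, let $M$ be a nonzero submodule and let $T\colon M\to\cH$ be a module map. Then $T$ is multiplication by a holomorphic function $u$ on $X$ with $|u|\le\|T\|$. If $T$ is isometric, then $u$ is constant.
\end{cor}

The same argument shows that a function in $H^2_d$ is determined, up to a unimodular constant, by its modulus on the sphere. For functions that are continuous on the closed ball this is classical, whereas it fails in the Hardy space of the ball.

\begin{cor}\label{cor:sphere}
Let $2\le d<\infty$ and let $f,g\in H^2_d$. If $|g|\le|f|$ almost everywhere on $\partial\bB_d$, then $|g|\le|f|$ on $\bB_d$.
\end{cor}

In Section \ref{sec:similar} we ask whether unitary equivalence can be weakened to similarity. The answer depends on the dimension. We do not know it for $4\le d\le8$.

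\begin{thm}\label{thm:similar}
\leavevmode
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item If $d=2$ or $d=3$, then every module map $T\colon M\to H^2_d$ satisfies $TM\subset M$. In particular, similar submodules of $H^2_d$ are equal.
\item If $9\le d\le\infty$, then $H^2_d$ has two distinct similar submodules, each generated by a quadratic polynomial.
\end{enumerate}
\end{thm}

Beurling's theorem has a second consequence that breaks down in several variables. Let $S_i$ be multiplication by $z_i$ on $H^2_d$ and let $P$ be the orthogonal projection onto a submodule $M$. The \emph{rank} of $M$ is the rank of the operator $P-\sum_iS_iPS_i^*$. If $d=1$, every nonzero submodule has rank one. Arveson \cite{Arveson00} asked whether, for $d\geq2$, a nonzero submodule of finite rank must have finite codimension. He proved this for graded submodules, and Guo \cite{Guo04} proved it for submodules generated by polynomials. Infinitely many variables were treated by Wang, Zhang and Zhu \cite{WZZ}. In Section \ref{sec:rank} we answer the question in general. That argument is mostly algebraic and does not depend on Theorem \ref{thm:domination}.

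\begin{thm}\label{thm:rank}
Let $2\le d<\infty$. A nonzero submodule of $H^2_d$ has finite rank if and only if it has finite codimension.
\end{thm}

\section{Preliminaries}

\subsection{Complete Pick spaces}
We refer to \cite{AM02} for background. A Hilbert function space $\cH$ on $X$ is a \emph{normalized complete Pick space} if there are a point $x_0\in X$ and a map $b$ from $X$ into the open unit ball of a Hilbert space $\cE$ such that $b(x_0)=0$ and
\[
  k(x,y)=\frac1{1-\langle b(x),b(y)\rangle}.
\]
Composition with $b$ is then a contraction from the Drury--Arveson space on the ball of $\cE$ into $\cH$. For $y\in X$, the function $\langle b(\cdot),b(y)\rangle$ is a multiplier of norm at most $\|b(y)\|<1$, so $k_y$ is a multiplier. We put $\kappa_y=k_y/\|k_y\|$. For all $h\in\cH$ we have $h(x)=\langle h\kappa_x,\kappa_x\rangle$, and hence
\begin{equation}\label{eq:basic}
  |h(x)|\le\|h\kappa_x\|,\qquad \|(h-h(x))\kappa_x\|\le\|h\kappa_x\|.
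\end{equation}

We use the factorization theorem in the following form.

\begin{thm}[Aleman--Hartz--M\textsuperscript{c}Carthy--Richter]\label{thm:AHMR}
Let $\cH$ be a normalized complete Pick space and let $h\in\cH$ with $\|h\|\le1$. There are $\varphi,\psi\in\Mult(\cH)$ such that $\psi(x_0)=0$, $h=\varphi/(1-\psi)$ and
\begin{equation}\label{eq:column}
  \|\varphi g\|^2+\|\psi g\|^2\le\|g\|^2\qquad(g\in\cH).
\end{equation}
\end{thm}

This is \cite[Theorem 1.1]{AHMR17}. Inequality \eqref{eq:column} is contained in its proof, which produces a contractive column with entries $\varphi$ and $\widetilde\Psi$ and defines $\psi$ as the product of a contractive row and $\widetilde\Psi$. It is stated explicitly in \cite{AHMR18}. The case of $H^2_d$ with $d<\infty$ goes back to Alpay, Bolotnikov and Kaptano\u{g}lu \cite{ABK02}.

\subsection{The Drury--Arveson space}
The monomials are orthogonal in $H^2_d$, and $\|z^\alpha\|^2=\alpha!/|\alpha|!$. The polynomials are dense in $\Mult(H^2_d)$ in the weak operator topology. Hence it suffices to test the definitions of submodule and module map on the coordinate functions, and the closure $[f]$ of the polynomial multiples of $f$ is a submodule.

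Suppose that $d<\infty$ and let $\sigma$ be normalized surface measure on the sphere. If $f=\sum_nf_n$ is the expansion into homogeneous polynomials, then
\begin{equation}\label{eq:norm}
  \|f\|^2=\sum_{n=0}^\infty\binom{n+d-1}{d-1}\|f_n\|_{L^2(\sigma)}^2 .
\end{equation}
Functions holomorphic near the closed ball are multipliers. If $\phi_x$ is the involutive automorphism of $\bB_d$ that interchanges $0$ and $x$, then $f\mapsto\kappa_x\cdot(f\circ\phi_x)$ is unitary. For these facts see \cite{Shalit15}.

\subsection{Two estimates}
The first estimate is known; it follows from the results of \cite{AHMR18} on the Sarason function. We derive it from Theorem \ref{thm:AHMR}.

\begin{lem}\label{lem:majorant}
Let $\cH$ be a normalized complete Pick space of holomorphic functions on $X$ and let $h\in\cH$. There is a holomorphic function $V$ on $X$ with
\[
  \|h\kappa_x\|^2\le\re V(x)\le4k(x,x)\|h\|^2\qquad(x\in X).
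\]
\end{lem}

\begin{proof}
We may assume that $\|h\|=1$. Write $h=\varphi/(1-\psi)$ as in Theorem \ref{thm:AHMR}. Since $\psi$ is a contractive multiplier and $\psi(x_0)=0$, positivity of its Pick matrix at $\{x_0,x\}$ gives $k(x,x)(1-|\psi(x)|^2)\geq1$. Thus $V=(1+\psi)/(1-\psi)$ is holomorphic, and
\[
  \re V(x)\le\frac{1+|\psi(x)|}{1-|\psi(x)|}\le\frac4{1-|\psi(x)|^2}\le4k(x,x).
\]
For $0<r<1$, let $g_r=(1-r\psi)^{-1}\kappa_x\in\cH$. By \eqref{eq:column},
\[
  \|\varphi g_r\|^2\le\|g_r\|^2-\|r\psi g_r\|^2
  =\re\big\langle(1+r\psi)g_r,\kappa_x\big\rangle
  =\re\frac{1+r\psi(x)}{1-r\psi(x)}.
\]
As $r\to1$, the functions $\varphi g_r$ converge pointwise to $h\kappa_x$. Hence $\|h\kappa_x\|^2\le\re V(x)$.
\end{proof}

The second estimate says that $\kappa_x$ is an approximate eigenvector for a dense set of multipliers when $k(x,x)$ is large.

\begin{lem}\label{lem:concentration}
Let $\cH$ be a normalized complete Pick space and let $p$ be a finite linear combination of kernel functions. There is a constant $C_p$ such that
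\[
  \|(p-p(x))\kappa_x\|^2\le C_p\,\frac{1+\log k(x,x)}{k(x,x)}\qquad(x\in X).
\]
\end{lem}

\begin{proof}
It suffices to treat $p=k_y$. Put $\ell=\langle b(\cdot),b(y)\rangle$. Then
\[
  k_y-k_y(x)=k_y(x)\,k_y\,(\ell-\ell(x)).
\]
The function $k_y$ is a multiplier, and in particular bounded, so we only have to estimate $\|(\ell-\ell(x))k_x\|$.

We may assume that $\dim\cE\geq2$. Choose orthonormal vectors $e_1,e_2\in\cE$ such that $b(x)=re_1$ with $0\le r<1$, and such that $b(y)$ lies in their span. Let $\zeta_1,\zeta_2$ be the corresponding coordinate functions. Then $(\ell-\ell(x))k_x$ is the composition with $b$ of
\[
  \alpha\,\frac{\zeta_1-r}{1-r\zeta_1}+\beta\,\frac{\zeta_2}{1-r\zeta_1},
\]
where $|\alpha|^2+|\beta|^2\le1$. The squared Drury--Arveson norm of this function is
\[
  |\alpha|^2+|\beta|^2\sum_{n=0}^\infty\frac{r^{2n}}{n+1}\le1+\log\frac1{1-r^2}=1+\log k(x,x).
\]
Dividing by $\|k_x\|^2=k(x,x)$ completes the proof.
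\end{proof}

\section{Proof of Theorem \ref{thm:domination} and first consequences}\label{sec:proof}

The following proposition is the place where the number of variables matters.

\begin{prop}\label{prop:zeros}
Let $\cH$ be a proper complete Pick space on $X$ and let $F\in\cH$. Suppose that $g$ is holomorphic on $X$ and that, for some constant $C$,
\[
  |g(x)|\le C\|F\kappa_x\|\qquad(x\in X).
\]
Then $g$ vanishes on the zero set of $F$.
\end{prop}

\begin{proof}
We may assume that $C=1$. Let $F(a)=0$. After multiplying $g$ by a unimodular constant, we may also assume that $g(a)\geq0$.

If $X\subset\bC^d$, let $Y=X$. If $X=\bB_\infty$, let $Y$ be the intersection of $X$ with a two-dimensional subspace containing $a$. In both cases $Y$ is a domain of finite dimension at least two, and $k(x,x)\to\infty$ as $x$ leaves the compact subsets of $Y$. Let $Z$ be an irreducible component of $\{x\in Y:F(x)=0\}$ that contains $a$. Then $Z$ is a closed analytic subset of $Y$ of positive dimension. In particular, it is not compact.

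Let $\varepsilon>0$. Choose a finite linear combination $p$ of kernel functions such that $h=F-p$ has norm at most $\varepsilon$, and let $V$ be the function that Lemma \ref{lem:majorant} associates with $h$. Put $\eta(x)=\|(p-p(x))\kappa_x\|$. By Lemma \ref{lem:concentration}, $\eta(x)\to0$ as $x$ leaves the compact subsets of $Y$.

For $x\in Z$ we have $F=F-F(x)=(h-h(x))+(p-p(x))$. By \eqref{eq:basic} and the inequality $s\le\varepsilon+s^2/\varepsilon$, it follows that
\[
  |g(x)|\le\|F\kappa_x\|\le\|h\kappa_x\|+\eta(x)\le\varepsilon+\varepsilon^{-1}\re V(x)+\eta(x).
\]
Thus the holomorphic function $G=g-\varepsilon^{-1}V$ satisfies $\re G\le\varepsilon+\eta$ on $Z$.

We claim that $\re G(a)\le\varepsilon$. If not, then the set
\[
  K=\{x\in Z:\re G(x)\geq\re G(a)\}
\]
is compact, so $|e^G|$ attains its maximum over $Z$. By the maximum principle for irreducible analytic sets, $e^G$ is constant on $Z$. But then $Z=K$ is compact, a contradiction. This proves the claim, and so
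\[
  0\le g(a)\le\varepsilon+\varepsilon^{-1}\re V(a)\le\varepsilon+4k(a,a)\varepsilon.
\]
Since $\varepsilon$ was arbitrary, $g(a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domination}]
Suppose that $|g(a)|>|f(a)|$ for some $a\in X$. Let $c=f(a)/g(a)$ and $F=f-cg$, so that $|c|<1$ and $F(a)=0$. For every $x\in X$, the hypothesis and \eqref{eq:basic} give
\[
  \|F\kappa_x\|\geq\|f\kappa_x\|-|c|\,\|g\kappa_x\|\geq(1-|c|)\|g\kappa_x\|\geq(1-|c|)|g(x)|.
\]
By Proposition \ref{prop:zeros}, $g(a)=0$. This contradicts the choice of $a$.
\end{proof}

We can now describe the module maps. Since $H^2_d$ is proper for $2\le d\le\infty$, this also proves the main theorem.

\begin{proof}[Proof of Corollary \ref{cor:maps} and Theorem \ref{thm:main}]
Let $f\in M$. Since $k_x$ is a multiplier,
\begin{equation}\label{eq:T}
  \|(Tf)k_x\|=\|T(fk_x)\|\le\|T\|\,\|fk_x\|\qquad(x\in X).
\end{equation}
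By Theorem \ref{thm:domination}, $|Tf|\le\|T\|\,|f|$ on $X$. In particular, for each $x$ the functional $f\mapsto(Tf)(x)$ on $M$ vanishes on the kernel of evaluation at $x$, so it is a multiple of that evaluation.

Fix a nonzero $f_0\in M$ and let $u=Tf_0/f_0$ on the dense open set $\{f_0\neq0\}$. On this set, $Tf=uf$ for all $f\in M$, and $|u|\le\|T\|$. By Riemann's theorem on removable singularities, $u$ extends holomorphically to $X$. (If $X=\bB_\infty$, we apply that theorem on the finite-dimensional sections on which $f_0$ is not identically zero. The extensions are compatible, and a bounded function that is holomorphic on all finite-dimensional sections is holomorphic.) By continuity, $Tf=uf$ and $|u|\le\|T\|$ on all of $X$.

If $T$ is isometric, then equality holds in \eqref{eq:T}, with $\|T\|=1$. Applying Theorem \ref{thm:domination} in both directions, we obtain $|Tf_0|=|f_0|$. Hence $|u|=1$ on $X$, so $u$ is constant and $TM=M$.
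\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
Suppose that $|g(a)|>|f(a)|$, and define $c$ and $F$ as in the proof of Theorem \ref{thm:domination}. Then $(1-|c|)|g|\le|F|$ almost everywhere on the sphere. By \eqref{eq:norm}, $H^2_d$ is contractively contained in the Hardy space of the ball. Hence, for $x\in\bB_d$,
\[
  (1-|c|)|g(x)|\le(1-|c|)\|g\circ\phi_x\|_{L^2(\sigma)}\le\|F\circ\phi_x\|_{L^2(\sigma)}
  \le\|F\circ\phi_x\|=\|F\kappa_x\|.
\]
Proposition \ref{prop:zeros} gives $g(a)=0$, a contradiction.
\end{proof}

\section{Similarity}\label{sec:similar}

By Corollary \ref{cor:maps}, a module map on $M$ is multiplication by a bounded holomorphic function $u$. To prove rigidity under similarity, one has to show that $uM\subset M$. If $d\le3$, the norm of $H^2_d$ involves only one derivative, and we can use a dilation argument that is familiar from the Dirichlet space \cite{RS91}; see also \cite{APRSS24}.

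\begin{proof}[Proof of Theorem \ref{thm:similar} (a)]
Let $\nu$ be normalized volume measure on $\bB_2$ if $d=2$, and let $\nu=\sigma$ if $d=3$. Let $R=\sum_iz_i\,\partial/\partial z_i$. By \eqref{eq:norm}, $\|f\|$ is comparable to $|f(0)|+\|Rf\|_{L^2(\nu)}$. We write $f_r(z)=f(rz)$ for $0<r<1$.

We may assume that $M\neq\{0\}$. Let $T$ be multiplication by $u$, and let $f\in M$. Then $uf\in H^2_d$ and $u_rf\in M$. We have
\[
  u_rf=(uf)_r+u_r(f-f_r).
\]
The first summand has norm at most $\|uf\|$. The second vanishes at the origin, and its radial derivative is
\[
  (Ru_r)(f-f_r)+u_r\big(Rf-(Rf)_r\big).
\]
Cauchy's estimate gives $|Ru_r|\le\|u\|_\infty/(1-r)$. Homogeneous polynomials of different degrees are orthogonal in $L^2(\nu)$ and $1-r^n\le n(1-r)$, so
\[
  \|f-f_r\|_{L^2(\nu)}\le(1-r)\|Rf\|_{L^2(\nu)}.
\]
The radial derivative above therefore has $L^2(\nu)$ norm at most $2\|u\|_\infty\|Rf\|_{L^2(\nu)}$. Thus the functions $u_rf$ are bounded in norm. They converge to $uf$ pointwise, hence weakly, and so $uf\in M$.

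If $T$ is a similarity from $M$ onto $N$, then this shows that $N\subset M$, and $T^{-1}$ gives the reverse inclusion.
\end{proof}

For the rest of this section, let $9\le d\le\infty$. We write the variables as $(x,w)$, with $x=(x_1,\dots,x_8)$ and $w=(w_1,w_2,\dots)$, and put
\[
  t=x_1^2+\dots+x_8^2,\qquad p=1-t,\qquad q=w_1^2.
\]
Polynomials like $p$, whose boundary zero set is a large real manifold, were used in \cite{APRSS24} to produce non-cyclic functions without zeros in the ball. We show that $q$ is dominated by $p$ in norm, and yet does not belong to $[p]$.

Equip $\bC[x]$ with the Fischer inner product, in which the monomials are orthogonal and $\|x^\alpha\|_F^2=\alpha!$. For $G\in\bC[x]$ with homogeneous parts $G_m$ and for $j\geq0$, define
\[
  \|G\|_{(j)}^2=\sum_m\frac{j!}{(m+j)!}\,\|G_m\|_F^2 .
\]
Then the norm of $H^2_d$ is given by
\begin{equation}\label{eq:split}
  \Big\|\sum_\beta w^\beta G_\beta(x)\Big\|^2=\sum_\beta\frac{\beta!}{|\beta|!}\,\|G_\beta\|_{(|\beta|)}^2 .
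\end{equation}

Let $\cY_l$ be the space of homogeneous polynomials of degree $l$ that are annihilated by $\Delta=\sum_{i=1}^8\partial^2/\partial x_i^2$. The operator $\Delta$ is the Fischer adjoint of multiplication by $t$, and $\bC[x]$ is the orthogonal direct sum of the spaces $t^n\cY_l$ (see \cite[Chapter IV]{SW71}). For $h\in\cY_l$ we have $\Delta(t^nh)=4n(n+l+3)t^{n-1}h$. By induction,
\begin{equation}\label{eq:fischer}
  \langle t^nh,t^nh'\rangle_F=4^nn!\,(l+4)_n\,\langle h,h'\rangle_F\qquad(h,h'\in\cY_l),
\end{equation}
where $(s)_n=s(s+1)\cdots(s+n-1)$.

\begin{lem}\label{lem:hardy}
There is a constant $C$ such that $\|qg\|\le C\|pg\|$ for all polynomials $g$.
\end{lem}

\begin{proof}
The factor $\beta!/|\beta|!$ in \eqref{eq:split} does not increase when $\beta_1$ is increased by two. It therefore suffices to show that
\begin{equation}\label{eq:goal}
  \|G\|_{(j+2)}\le C\|pG\|_{(j)}\qquad(G\in\bC[x],\ j\geq0).
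\end{equation}
Throughout the proof, $C$ denotes absolute constants.

If $j\geq8$, then $\|\cdot\|_{(j)}$ is a weighted Bergman norm:
\[
  \|G\|_{(j)}^2=\binom j8\int_{\bB_8}|G|^2(1-\|x\|^2)^{j-8}\,dv,
\]
where $v$ is normalized volume measure. Since $|p|\geq1-\|x\|^2$ and $\binom{j+2}8\le45\binom j8$, inequality \eqref{eq:goal} holds in this case.

Now let $0\le j\le7$. By orthogonality, we may assume that $G=h\sum_ng_nt^n$, where $h\in\cY_l$, $\|h\|_F=1$, and the sum is finite. Then $pG=h\sum_nf_nt^n$ with $f_n=g_n-g_{n-1}$ and $g_{-1}=0$, so that
\begin{equation}\label{eq:two}
  g_n=\sum_{i\le n}f_i=-\sum_{i>n}f_i .
\end{equation}
Put
\[
  W_n=\frac{4^nn!\,(l+4)_n}{(2n+l+j)!},\qquad A_n=2n+l+1,\qquad\lambda=(l+3)^2.
\]
By \eqref{eq:fischer}, inequality \eqref{eq:goal} follows once we show that
\begin{equation}\label{eq:discrete}
  \sum_n\frac{W_n|g_n|^2}{A_n^2}\le C\sum_nW_n|f_n|^2 .
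\end{equation}

A computation gives
\[
  \rho_n:=\frac{W_{n+1}}{W_n}=\frac{(A_n+4)^2-\lambda}{(A_n+j)(A_n+j+1)}.
\]
From this formula we read off three facts:
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item $\log\rho_n\le(7-2j)/A_n+C/A_n^2$ for all $n$;
\item $\rho_n\le1$ if $A_n\le\lambda/23$;
\item $\log\rho_n\geq(7-2j)/A_n-C\lambda/A_n^2$ if $A_n\geq\lambda$.
\end{enumerate}
Note also that $\sum_{i\le m<n}1/A_m=\frac12\log(A_n/A_i)+O(1)$ and that $\sum_{A_m\geq\lambda}\lambda/A_m^2\le C$. We distinguish three cases.

If $j\geq3$, then $7-2j\le1$, and (1) gives $W_n/W_i\le C(A_n/A_i)^{1/2}$ for $i\le n$. If $j\le2$ and $A_n\le\lambda$, then (1) and (2) give $W_n/W_i\le C$ for $i\le n$, because only the factors $\rho_m$ with $\lambda/23<A_m\le\lambda$ can exceed $1$. In these two cases we use the first sum in \eqref{eq:two}. If $j\le2$ and $A_n>\lambda$, then $7-2j\geq3$, and (3) gives $W_n/W_i\le C(A_n/A_i)^{3/2}$ for $i>n$. In this case we use the second sum. In all cases,
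\[
  \frac{W_n^{1/2}|g_n|}{A_n}\le C\sum_i\frac{W_i^{1/2}|f_i|}{\min(A_i,A_n)^{1/4}\max(A_i,A_n)^{3/4}}.
\]
The matrix with entries $\min(m,m')^{-1/4}\max(m,m')^{-3/4}$, where $m,m'\geq1$, is bounded on $\ell^2$, by Schur's test with the vector $(m^{-1/2})$. The $A_n$ are distinct positive integers, so \eqref{eq:discrete} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:similar} (b)]
Let $C$ be the constant of Lemma \ref{lem:hardy} and let $0<\varepsilon<1/C$. For every polynomial $g$,
\[
  (1-C\varepsilon)\|pg\|\le\|(p+\varepsilon q)g\|\le(1+C\varepsilon)\|pg\|.
\]
Hence $pg\mapsto(p+\varepsilon q)g$ extends to an invertible module map from $[p]$ onto $[p+\varepsilon q]$.

It remains to show that these submodules are different. By \eqref{eq:split}, \eqref{eq:fischer} and Stirling's formula,
\[
  \|qt^n\|^2=\frac{2\cdot4^nn!\,(4)_n}{(2n+2)!}\asymp(n+1)^{3/2}.
\]
The vectors $qt^n$ are orthogonal and $\sum_n\|qt^n\|^{-2}<\infty$, so
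\[
  L(f)=\sum_{n=0}^\infty\frac{\langle f,qt^n\rangle}{\|qt^n\|^2}
\]
defines a bounded functional on $H^2_d$. It takes the value $1$ on each $qt^n$, and it vanishes on all the other spaces $w^\beta t^n\cY_l$. Thus $L(tg)=L(g)$ for all polynomials $g$, which means that $L$ annihilates $[p]$. But $L(p+\varepsilon q)=\varepsilon$.
\end{proof}

\section{Submodules of finite rank}\label{sec:rank}

In this section, $2\le d<\infty$ and $\bC[z]=\bC[z_1,\dots,z_d]$. We need an algebraic lemma, which fails for $d=1$, as the backward shift shows. It is similar in spirit to the description by Guo and Wang \cite{GW06} of the operators on Hardy spaces that commute with all analytic Toeplitz operators modulo finite rank.

\begin{lem}\label{lem:almost}
Let $D\geq1$ and let $\theta\colon\bC[z]\to\bC[z]$ be a linear map such that $\theta(z_ip)-z_i\theta(p)$ has degree at most $D$ for all $p$ and $i$. Then there is a unique polynomial $h$ such that $\theta(p)-hp$ has degree less than $D$ for all $p$.
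\end{lem}

\begin{proof}
Uniqueness is clear. For $\alpha\in\bZ^d$ and $\beta\in\bN_0^d$, let $c(\alpha,\beta)$ be the coefficient of $z^\alpha$ in $\theta(z^\beta)$. It is zero if $\alpha$ has a negative entry. We write $|\alpha|=\sum_i\alpha_i$. The hypothesis says that
\[
  c(\alpha+e_i,\beta+e_i)=c(\alpha,\beta)\qquad\text{whenever }|\alpha|\geq D.
\]
Suppose that $\alpha-\beta=\alpha'-\beta'$ and $|\alpha|,|\alpha'|\geq D$. Then
\[
  c(\alpha,\beta)=c(\alpha+\beta',\beta+\beta')=c(\alpha'+\beta,\beta'+\beta)=c(\alpha',\beta').
\]
Hence there is a function $\tau$ on $\bZ^d$ with $c(\alpha,\beta)=\tau(\alpha-\beta)$ whenever $|\alpha|\geq D$.

If $\gamma_i<0$, choose $j\neq i$. For large $n$ we have $\tau(\gamma)=c(\gamma+ne_j,ne_j)=0$. So $\tau$ is supported in $\bN_0^d$. If $|\gamma|\geq D$, then $\tau(\gamma)=c(\gamma,0)$ is a coefficient of the polynomial $\theta(1)$. So $\tau$ has finite support, and $h=\sum_\gamma\tau(\gamma)z^\gamma$ has the required property.
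\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $P$ be the projection onto a nonzero submodule $M$, let $P^\perp=I-P$, and let $E_0=I-\sum_iS_iS_i^*$, which is the projection onto the constants. Since $S_iP=PS_iP$,
\begin{equation}\label{eq:defect}
  P-\sum_iS_iPS_i^*=PE_0P+\sum_i(PS_iP^\perp)(PS_iP^\perp)^*.
\end{equation}
In particular, $M$ has finite rank if it has finite codimension.

Conversely, suppose that the operator in \eqref{eq:defect} has finite-dimensional range $\cF$. Then $\cF$ contains the range of each of the operators
\[
  PS_iP^\perp=PS_i-S_iP.
\]
Let $\cN$ be the $\bC[z]$-module generated by $\cF$. It is finitely generated, and it is torsion free because it consists of holomorphic functions. Hence there is an injective $\bC[z]$-linear map $\Lambda\colon\cN\to\bC[z]^m$ for some $m$. Choose $D\geq1$ such that all elements of $\Lambda\cF$ have degree at most $D$.

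Let $f\in M^\perp$. We have $Pf=0$, and $P(z_ipf)-z_iP(pf)\in\cF$ for all polynomials $p$. By induction on the degree, $P(pf)\in\cN$ for all $p$. Moreover, Lemma \ref{lem:almost} applies to each component of $p\mapsto\Lambda P(pf)$. We obtain a unique $h_f\in\bC[z]^m$ such that
\[
  \deg\big(\Lambda P(pf)-p\,h_f\big)<D\qquad(p\in\bC[z]).
\]
By uniqueness, $h_f$ depends linearly on $f$. Taking $p=1$ shows that $\deg h_f<D$. Thus $f\mapsto h_f$ maps $M^\perp$ into a finite-dimensional space, and it remains to show that this map is injective.

Suppose that $h_f=0$. Then $P(\bC[z]f)$ is finite-dimensional, and hence so is $P[f]$. Write a nonzero element of $M$ as $\varphi/(1-\psi)$ by means of Theorem \ref{thm:AHMR}. The numerator $\varphi$ is a nonzero multiplier that belongs to $M$. For every polynomial $p$, the function $\varphi pf$ lies in $[f]$. It also lies in $M$, being a norm limit of polynomial multiples of $\varphi$. Therefore
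\[
  \varphi f\,\bC[z]\subset M\cap[f]\subset P[f].
\]
The space on the left is infinite-dimensional unless $f=0$. This completes the proof.
\end{proof}

We end with two questions that our arguments leave open. The dilation argument of Section \ref{sec:similar} controls only one derivative, and the counterexample there needs nine variables.

\begin{quest}
Let $4\le d\le8$. Are similar submodules of $H^2_d$ equal?
\end{quest}

The assumption that $k(x,x)\to\infty$ entered only through Lemma \ref{lem:concentration}.

\begin{quest}
Let $\cH$ be a normalized complete Pick space of holomorphic functions that separates the points of a domain in $\bC^d$, where $d\geq2$. Are unitarily equivalent submodules of $\cH$ equal, even if $\cH$ is not proper?
\end{quest}

\begin{thebibliography}{99}

\bibitem{AM02} J. Agler and J. E. M\textsuperscript{c}Carthy, \emph{Pick interpolation and Hilbert function spaces}, Graduate Studies in Mathematics, vol. 44, Amer. Math. Soc., 2002.

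\bibitem{Aleksandrov82} A. B. Aleksandrov, \emph{The existence of inner functions in a ball}, Mat. Sb. \textbf{118} (1982), 147--163.

\bibitem{AHMR17} A. Aleman, M. Hartz, J. E. M\textsuperscript{c}Carthy, and S. Richter, \emph{The Smirnov class for spaces with the complete Pick property}, J. Lond. Math. Soc. (2) \textbf{96} (2017), 228--242.

\bibitem{AHMR18} A. Aleman, M. Hartz, J. E. M\textsuperscript{c}Carthy, and S. Richter, \emph{Factorizations induced by complete Nevanlinna--Pick factors}, Adv. Math. \textbf{335} (2018), 372--404.

\bibitem{APRSS24} A. Aleman, K.-M. Perfekt, S. Richter, C. Sundberg, and J. Sunkes, \emph{Cyclicity in the Drury--Arveson space and other weighted Besov spaces}, Trans. Amer. Math. Soc. \textbf{377} (2024), 1273--1298.

\bibitem{ABK02} D. Alpay, V. Bolotnikov, and H. T. Kaptano\u{g}lu, \emph{The Schur algorithm and reproducing kernel Hilbert spaces in the ball}, Linear Algebra Appl. \textbf{342} (2002), 163--186.

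\bibitem{Arveson00} W. Arveson, \emph{The curvature invariant of a Hilbert module over $\bC[z_1,\dots,z_d]$}, J. Reine Angew. Math. \textbf{522} (2000), 173--236.

\bibitem{CG03} X. Chen and K. Guo, \emph{Analytic Hilbert modules}, Chapman \& Hall/CRC, 2003.

\bibitem{DPSY95} R. G. Douglas, V. I. Paulsen, C.-H. Sah, and K. Yan, \emph{Algebraic reduction and rigidity for Hilbert modules}, Amer. J. Math. \textbf{117} (1995), 75--92.

\bibitem{Guo04} K. Guo, \emph{Defect operators for submodules of $H^2_d$}, J. Reine Angew. Math. \textbf{573} (2004), 181--209.

\bibitem{GHX04} K. Guo, J. Hu, and X. Xu, \emph{Toeplitz algebras, subnormal tuples and rigidity on reproducing $\bC[z_1,\dots,z_d]$-modules}, J. Funct. Anal. \textbf{210} (2004), 214--247.

\bibitem{GW06} K. Guo and K. Wang, \emph{On operators which commute with analytic Toeplitz operators modulo the finite rank operators}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2571--2576.

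\bibitem{GZ10} K. Guo and L. Zhao, \emph{On unitary equivalence of invariant subspaces of the Dirichlet space}, Studia Math. \textbf{196} (2010), 143--150.

\bibitem{Putinar94} M. Putinar, \emph{On the rigidity of Bergman submodules}, Amer. J. Math. \textbf{116} (1994), 1421--1432.

\bibitem{Richter88} S. Richter, \emph{Unitary equivalence of invariant subspaces of Bergman and Dirichlet spaces}, Pacific J. Math. \textbf{133} (1988), 151--156.

\bibitem{RS91} S. Richter and C. Sundberg, \emph{A formula for the local Dirichlet integral}, Michigan Math. J. \textbf{38} (1991), 355--379.

\bibitem{Shalit15} O. M. Shalit, \emph{Operator theory and function theory in Drury--Arveson space and its quotients}, Operator Theory (D. Alpay, ed.), Springer, 2015, pp. 1125--1180; revised version with M. Hartz, arXiv:1308.1081.

\bibitem{SW71} E. M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

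\bibitem{WZZ} P. Wang, R. Zhang, and Z. Zhu, \emph{Arveson's version of the Gauss--Bonnet--Chern formula for Hilbert modules over the polynomial rings}, preprint.

\end{thebibliography}

\end{document}
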